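\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\ot}{\otimes}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\End}{{\rm End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic modules of the loop braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop braid group, harmonic module, party algebra}

\begin{abstract}
We give a short, direct proof of the theorem of K\'ad\'ar, Martin, Rowell and Wang that the harmonic modules of the loop braid group $LB_n$ on two or three colours are irreducible. The proof works for any number of colours, and so also establishes their conjecture.
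\end{abstract}

\maketitle

\section{Introduction}

The loop braid group $LB_n$ governs the exchange of $n$ unlinked loops in three dimensions, as the braid group $\B_n$ governs that of $n$ points in the plane \cite{BWC}. A representation of $LB_n$ on a tensor power $V^{\ot n}$ is thus a model of loop statistics, and one wants to know its irreducible sectors.

K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} took up this problem for a family of representations $\tau_N$ on $(\C^N)^{\ot n}$, depending on a parameter $x$. The question of their structure as $\B_n$-modules goes back to \cite[\S12.1]{Martin}. The symmetry among the $N$ basis vectors, or colours, splits $\tau_N$ into pieces called harmonic modules. The main theorem of \cite[\S4.6]{KMRW} says that these are irreducible when $x\neq-1$ and $N=2,3$. It is conjectured there that they form a complete set of irreducibles of the image algebra for every $N$. The proof is an induction on $n$. It requires localization functors, a prior proof that the modules are pairwise non-isomorphic, their branching rules, and an analysis of boundary cases. For later work on local representations of $LB_n$, see \cite{DMR,MRT}.

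We prove the theorem for all $N$ and all $x\neq -1$ by showing directly that every nonzero vector generates. The sum of the two generators $\sigma_i$ and $s_i$ is $x+1$ times the operator that tests whether two neighbouring letters of a word agree. Such tests cut any vector down to the recolourings of one word, and permuting the letters of that word gives back the whole module. There is no induction and no division into cases. The only representation theory used is that a primitive idempotent in the complex group algebra of a finite group generates a minimal left ideal.

The closest earlier work concerns the party algebra \cite{Tanabe,Kosuda,OSSZ} and the algebra of braids and ties \cite{RH}, in which the equality tests are generators. The strategy of projecting onto a joint eigenspace and then moving it around is that of the Wigner--Mackey method of little groups \cite[\S8.2]{Serre}. We make these debts precise in \S\ref{ss:party}.

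Sec.~2 defines the modules. Sec.~3 proves the theorem and then deduces the rest of the conjecture. Sec.~4, which is independent of Sec.~3, shortens the other long proof in \cite{KMRW}, the computation of the image of the affine representations.

\section{The loop braid group and its harmonic modules}

The \textbf{loop braid group} $LB_n$ has generators $\sigma_i,s_i$ for $1\le i\le n-1$ \cite{FRR,BWC}. Its defining relations say that $s_i^2=1$, that generators whose indices differ by more than $1$ commute, and that
\begin{equation}\label{eq:rel}
\begin{aligned}
\sigma_i\sigma_{i+1}\sigma_i&=\sigma_{i+1}\sigma_i\sigma_{i+1}, &\qquad
s_is_{i+1}s_i&=s_{i+1}s_is_{i+1},\\
s_is_{i+1}\sigma_i&=\sigma_{i+1}s_is_{i+1}, &
\sigma_i\sigma_{i+1}s_i&=s_{i+1}\sigma_i\sigma_{i+1}.
\end{aligned}
\end{equation}

\subsection{The representations $\tau_N$}

Let $V=\C^N$. We write the standard basis of $V^{\ot n}$ as \textbf{words} $w=w_1\cdots w_n$ in the \textbf{colours} $1,\dots,N$. The symmetric group $\Sn_n$ acts on words by \textbf{place permutations}, without signs, and $P_i$ denotes the exchange of places $i$ and $i+1$. For $x\in\C^*$, the representation $\tau_N$ is given by
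\begin{equation}\label{eq:tau}
\sigma_iw=\begin{cases}xw& w_i=w_{i+1},\\ P_iw& w_i\ne w_{i+1},\end{cases}
\qquad
s_iw=\begin{cases}w& w_i=w_{i+1},\\ -P_iw& w_i\ne w_{i+1}.\end{cases}
\end{equation}
Each relation in (\ref{eq:rel}) holds because both sides reverse three letters, and any given pair of these letters contributes the same scalar on both sides. The other relations are clear. Let $A\subseteq\End(V^{\ot n})$ be the image of $\C[LB_n]$.

In \cite[\S4.4]{KMRW} the operator $\sigma_i$ is divided by a square root of $x$, which does not change $A$. For $x\neq1$ we have $s_i=(\sigma_i-x\sigma_i^{-1})/(x-1)$ in $A$. In that case $A$ is also the image of $\C[\B_n]$, so the results of Sec.~3 hold for $\B_n$ as well.

\subsection{Fixed charge and colour symmetry}

Let $\lambda$ be a partition of $n$ with $k\le N$ nonzero parts. A word has \textbf{charge} $\lambda$ if each colour $c\le k$ occurs in it $\lambda_c$ times. These words span a submodule $Y_\lambda$. They are the rearrangements of any one of them, $w$, so
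\begin{equation}\label{eq:cyclic}
Y_\lambda=\C[\Sn_n]\,w .
\end{equation}

Let $G_\lambda$ be the group of permutations of the colours $1,\dots,k$ that preserve the multiplicities $\lambda_c$. It acts on the right on the words of charge $\lambda$ by recolouring, and it acts freely since all $k$ colours occur. This action commutes with place permutations and, by (\ref{eq:tau}), with $A$.

A \textbf{harmonic module} is a submodule $Y_\lambda e$, where $e\in\C[G_\lambda]$ is a primitive idempotent, \emph{i.e.} one for which $\C[G_\lambda]e$ is a minimal left ideal. It is nonzero by freeness. In \cite[\S4.5]{KMRW} it is written $Y_\lambda^{\underline\mu}$, where $\underline\mu$ labels the irreducible $G_\lambda$-module $\C[G_\lambda]e$. (Permutations of the $N-k$ absent colours act trivially on $Y_\lambda$, so including them in $G_\lambda$ gives the same nonzero modules.)

\section{Irreducible modules of the quotient algebras}

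\subsection{Irreducibility of harmonic modules}

Say that words $u$ and $w$ have the same \textbf{pattern} if $u_i=u_j$ exactly when $w_i=w_j$. This means that $w_i\mapsto u_i$ is a bijective renaming of colours. So if $w$ has charge $\lambda$, the words of charge $\lambda$ with its pattern are the $wg$ with $g\in G_\lambda$. Let $D_w$ be the linear operator that fixes the words with the pattern of $w$ and kills all other words.

\begin{lemma}\label{l:proj}
If $x\ne-1$, then $A$ contains every place permutation and every $D_w$.
\end{lemma}

\begin{proof}
For $i<j$, let $E_{ij}$ fix the words $u$ with $u_i=u_j$ and kill the others. By (\ref{eq:tau}),
\begin{equation}\label{eq:key}
E_{i,i+1}=\frac{\sigma_i+s_i}{x+1},\qquad P_i=2E_{i,i+1}-s_i .
\end{equation}
So $A$ contains all place permutations, hence all the conjugates $E_{ij}$ of $E_{12}$, and hence
\[
D_w=\prod_{i<j,\ w_i=w_j}E_{ij}\ \prod_{i<j,\ w_i\ne w_j}(1-E_{ij}).\qedhere
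\]
\end{proof}

\begin{theorem}\label{t:main}
Let $x\neq-1$. For all $N$ and $n$, every harmonic module $Y_\lambda e$ is irreducible.
\end{theorem}

\begin{proof}
Let $0\ne y\in Y_\lambda e$, and choose a word $w$ with nonzero coefficient in $y$. Then $0\neq D_wy=wa$ for some $a\in\C[G_\lambda]$. Since $y=ye$, we also have $D_wy=wae$, so $ae\ne0$. As $\C[G_\lambda]e$ is a minimal left ideal, $bae=e$ for some $b\in\C[G_\lambda]$. Lemma \ref{l:proj} and (\ref{eq:cyclic}) now give
\[
Ay\ \supseteq\ \C[\Sn_n]\,wae\ =\ Y_\lambda\,ae\ \supseteq\ Y_\lambda\,bae\ =\ Y_\lambda e.\qedhere
\]
\end{proof}

\begin{remark}
The value $x=-1$ must be excluded. As noted in \cite[\S4.5]{KMRW}, the vector $112-121+211$ then spans a submodule of the three-dimensional harmonic module $Y_{(2,1)}$.
\end{remark}

\subsection{A complete set of irreducibles}

We did not need to tell the harmonic modules apart in order to prove Theorem \ref{t:main}. The same projections do so, and this completes the proof of the conjecture.

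\begin{prop}\label{p:complete}
Let $x\ne-1$. The algebra $A$ is semisimple, and each irreducible $A$-module is isomorphic to a harmonic module. Two harmonic modules $Y_\lambda e$ and $Y_\nu e'$ are isomorphic if and only if $\lambda=\nu$ and $\C[G_\lambda]e\cong\C[G_\lambda]e'$ as $G_\lambda$-modules.
\end{prop}

\begin{proof}
Sorting words by their colour multiplicities splits $V^{\ot n}$ into submodules, each isomorphic by recolouring to some $Y_\lambda$. Writing $1\in\C[G_\lambda]$ as a sum of orthogonal primitive idempotents splits $Y_\lambda$ into harmonic modules. The left module $A$ embeds in $\End(V^{\ot n})$, which is a sum of copies of $V^{\ot n}$. So the first two assertions follow from Theorem \ref{t:main}.

Let $\phi:Y_\lambda e\to Y_\nu e'$ be an isomorphism, and let $w$ have charge $\lambda$. We have $D_wY_\lambda e=w\C[G_\lambda]e\ne0$, whereas $D_wY_\nu=0$ if $\nu\ne\lambda$. Hence $\nu=\lambda$. Since $\phi$ commutes with $D_w$ and $G_\lambda$ acts freely, the rule $\phi(wa)=wf(a)$ defines a linear bijection $f:\C[G_\lambda]e\to\C[G_\lambda]e'$. Given $g\in G_\lambda$, choose a place permutation $\pi$ with $\pi w=wg$. Then
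\[
wf(ga)=\phi(\pi wa)=\pi wf(a)=wgf(a),
\]
so $f$ is an isomorphism of $G_\lambda$-modules. Conversely, such an isomorphism $f$ gives mutually inverse module maps $y\mapsto yf(e)$ and $y'\mapsto y'f^{-1}(e')$ between $Y_\lambda e$ and $Y_\lambda e'$.
\end{proof}

\subsection{Relationship with party algebras}\label{ss:party}

By (\ref{eq:key}), for $x\neq-1$ the algebra $A$ is generated by the $P_i$ and the $E_{i,i+1}$, and so does not depend on $x$. It is the image on tensor space of the party algebra, also called the algebra of uniform block permutations. Tanabe \cite{Tanabe} showed that this image is the centralizer of the reflection group $G(r,1,N)$ for $r>n$. The resulting decomposition of tensor space is described in \cite{Orellana,MS}. The irreducible modules of the party algebra were constructed by Kosuda \cite{Kosuda} from its Bratteli diagram, and by Orellana, Saliola, Schilling and Zabrocki \cite{OSSZ} from the theory of inverse monoids. A deformation with braid generators is studied in \cite{AJ}.

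Thus, once (\ref{eq:key}) is observed, the harmonic modules turn out to be known modules of a known algebra, although we have not found this identification in the literature. It offers two other routes to Theorem \ref{t:main}. One uses Tanabe's theorem, the double centralizer theorem and the irreducible representations of wreath products. The other uses the structure of the monoid of uniform block permutations and the Clifford--Munn--Ponizovski\u{\i} theorem. In both, the modules obtained must then be matched with the $Y_\lambda e$. The proof above needs none of these steps.

The $E_{ij}$ correspond to the ties of Aicardi and Juyumaya, which Ryom-Hansen \cite{RH} realized as projections on a tensor space in order to classify the simple modules of their algebra. The $D_w$ are images of the M\"obius idempotents \cite{Solomon,Steinberg} of the lattice of set partitions.

\section{Affine group-type representations}

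Let $n,m\ge2$, let $t$ be a unit in $\Z_m$, and put $a*b=ta+(1-t)b$. The representation $\rho_{m,t}:LB_n\to\GL_n(\Z_m)$ of \cite[\S3.1]{KMRW} acts on the coordinates $i$ and $i+1$ of $z\in\Z_m^n$ by
\[
\sigma_i:(a,b)\mapsto(b,a*b),\qquad s_i:(a,b)\mapsto(b,a).
\]
Evaluated on a triple, the first relation in (\ref{eq:rel}) reduces to the identity $(a*b)*c=(a*c)*(b*c)$, and the other three hold for any operation $*$.

Let $K\subseteq\GL_n(\Z_m)$ be the stabilizer of $(1,\dots,1)$. Take as coordinates $y_i=z_i-z_n$ for $i<n$, together with $z_n$. Then $K$ consists of the maps
\[
(C,f):(y,z_n)\mapsto(Cy,\ z_n+f(y)),
\]
with $C\in\GL_{n-1}(\Z_m)$ and $f$ a linear form. Taking inverse transposes shows that $K\cong\AGL_{n-1}(\Z_m)$. The last assertion below is the result of \cite{KMRW}.

\begin{prop}
If $1-t$ is also a unit, then the image $H$ of $\rho_{m,t}$ consists of the elements of $K$ with determinant in $\langle t,-1\rangle$. In particular, $H\cong\AGL_{n-1}(\Z_m)$ when $t$ and $-1$ generate $\Z_m^\times$.
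\end{prop}

\begin{proof}
The generators lie in $K$ and have determinants $-t$ and $-1$, which gives one inclusion. For $i\neq j$, let $r_{ij}$ replace $z_i$ by $z_i*z_j$ and fix the other entries of $z$. It has determinant $t$, and it lies in $H$ because it is conjugate to $s_1\sigma_1=r_{12}$ by a permutation matrix.

For distinct $i,j<n$, the map $r_{in}$ is $y_i\mapsto ty_i$, and $r_{ij}r_{in}^{-1}$ is $y_i\mapsto y_i+(1-t)y_j$. Powers of the latter maps give all elementary transvections, and these generate $\SL_{n-1}(\Z_m)$ by Euclid's algorithm. So $H$ contains every $(C,0)$ with $\det C\in\langle t\rangle$.

Next, $r_{ni}=(C,(1-t)y_i)$ for some $C$ of determinant $t$. So $H$ contains $(C,0)^{-1}r_{ni}=(I,(1-t)y_i)$ for each $i<n$, and hence every $(I,f)$. Thus $H$ contains all elements of $K$ with determinant in $\langle t\rangle$. Multiplying by $s_1$ gives the rest.
\end{proof}

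\end{document}
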